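\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\begin{document}

\begin{center}
\large \bf A Riemann--Hurwitz inequality in small codimension\\
and non-Galois covers of Fano complete intersections
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}\small
By a theorem of Barth and Larsen, a non-singular variety
$V\subset{\mathbb P}^N$ with $2\dim V\geqslant N+2$ is simply
connected. We prove a quantitative form of this fact: the branch
divisor of any cover of $V$ of degree $d$, counted with
multiplicities, has degree at least $(d-1)\deg V$. No assumption is
made on the monodromy group or on the singularities of the cover,
and the range of dimensions is optimal. For complete intersections
of codimension $c$ and dimension at least $\max\{5,c+3\}$ the bound
improves to $d\deg V$. It follows that if such a complete
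intersection is a Fano variety of index 1, then every generically
finite morphism onto it from a variety with big anticanonical class
is birational. This proves the absolute rigidity predicted by
Pukhlikov for that class of covers, in all degrees. There is a
similar statement for Fano-Mori fibre spaces.

Bibliography: 19 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. Covers of primitive Fano varieties.} All varieties are
complex and irreducible. A {\it rational cover} of degree $d$ is a
dominant rational map $\sigma\colon X\dashrightarrow V$ with
$[{\mathbb C}(X):{\mathbb C}(V)]=d$. A factorial terminal Fano
variety $V$ of dimension at least 3 is {\it primitive} if $K_V$
generates its Picard group. It is {\it divisorially canonical} if,
in addition, $(V,\frac1n D)$ is a canonical pair for all
$n\geqslant 1$ and $D\in|-nK_V|$. General hypersurfaces of index 1
and dimension at least 5 are examples. The following theorem is due
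to Pukhlikov, see \cite{P20} and \cite[Theorem 0.1]{P23}.

{\bf Theorem 0.1.} {\it Let $V$ be a divisorially canonical
primitive Fano variety and $X\dashrightarrow V$ a cyclic Galois
rational cover of prime degree. Then $X$ is not rationally
connected.}

In \cite{P23} this was extended to sufficiently twisted Fano-Mori
fibre spaces: their rationally connected cyclic covers come from the
base. The motivation is the unirationality problem. Pukhlikov
conjectured in \cite{P20} that divisorially canonical varieties are
{\it absolutely rigid}, that is, have no rationally connected
rational covers of degree $d\geqslant 2$ at all.

The proof of Theorem 0.1 has a numerical part and a local part. The
numerical part says that the ramification of the cover outweighs the
negativity of $K_V$. The local part uses divisorial canonicity to
control the singularities. For a Galois cover the numerical part is
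easy, since all sheets are ramified over every component of the
branch divisor. For a general cover only two of the $d$ sheets need
be ramified there, and it is not clear that the total ramification
grows in proportion to $d$. In this paper we prove the numerical
part for arbitrary covers. It turns out to depend on the small
codimension of $V$, and not on the Fano property.\vspace{0.3cm}

{\bf 0.2. The ramification inequality.} Let $V\subset{\mathbb P}^N$
be a normal projective variety of dimension $M$, with hyperplane
class $H$.

{\bf Definition 0.1.} Let $\sigma\colon X\dashrightarrow V$ be a
rational cover of degree $d$. For a prime divisor $B\subset V$ let
$\mathop{\rm cyc}(B)$ be the number of cycles of the local monodromy
around $B$, acting on the $d$ sheets. The {\it branch divisor} of
$\sigma$ is
$$
R_\sigma=\sum_B\,(d-\mathop{\rm cyc}(B))\,B .
$$

If $X$ is normal and projective and $\sigma$ is a morphism, then
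$R_\sigma$ is the direct image of the ramification divisor, and the
Hurwitz formula reads
\begin{equation}\label{hurwitz}
\sigma_*K_X\sim dK_V+R_\sigma .
\end{equation}

If $V$ is non-singular and $2M\geqslant N+2$, then $V$ is simply
connected and $\mathop{\rm Pic}V={\mathbb Z}H$, see \cite{BL,Lar}.
By the purity of the branch locus, the first property means that
$R_\sigma\neq 0$ when $d\geqslant 2$. Our first result makes this
quantitative.

{\bf Theorem 0.2.} {\it Let $V\subset{\mathbb P}^N$ be a
non-singular projective variety of dimension $M$, where $2M\geqslant
N+2$. Then every rational cover $\sigma\colon X\dashrightarrow V$ of
degree $d$ satisfies the inequality}
$$
\deg R_\sigma\geqslant (d-1)\deg V .
$$

This applies, for instance, to all non-singular hypersurfaces of
dimension at least 3, whatever their degree. For Fano varieties of
index 1 we need the coefficient $d$ instead of $d-1$.

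{\bf Definition 0.2.} Let $V\subset{\mathbb P}^{M+c}$ be a complete
intersection of hypersurfaces of degrees $d_1,\dots,d_c\geqslant 2$,
and set $M_0=\max\{5,c+3\}$. We call $V$ {\it admissible} if
$M\geqslant M_0$ and a general linear section of $V$ of dimension
$M_0$ is non-singular.

{\bf Theorem 0.3.} {\it Let $V$ be an admissible complete
intersection. Then every rational cover $\sigma\colon
X\dashrightarrow V$ of degree $d\geqslant 2$ satisfies the
inequality}
$$
\deg R_\sigma\geqslant d\,\deg V .
$$
\vspace{0.1cm}

{\bf 0.3. Fano varieties and Fano-Mori fibre spaces.} A Weil divisor
on a normal projective variety is {\it big} if it is ${\mathbb
Q}$-linearly equivalent to the sum of an ample and an effective
${\mathbb Q}$-divisor. A normal projective variety $X$ is {\it of
Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$
ample. Such a variety is rationally connected, and its anticanonical
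class is big.

{\bf Corollary 0.1.} {\it Let $V$ be an admissible complete
intersection with $K_V=-H$.

{\rm (i)} If $X$ is a normal projective variety and $\sigma\colon
X\to V$ is a surjective generically finite morphism of degree at
least $2$, then
$$
(K_X\cdot\sigma^*H^{M-1})\geqslant 0 .
$$
In particular, a surjective generically finite morphism $X\to V$
with $-K_X$ big is birational.

{\rm (ii)} Every surjective morphism onto $V$ from a variety of Fano
type, of any dimension, has connected fibres.}

The next statement is a non-Galois counterpart of \cite[Theorem
0.3]{P23}. It needs no twisting over the base.

{\bf Corollary 0.2.} {\it Let $\pi\colon V\to S$ be a Fano-Mori
fibre space whose general fibre is an admissible complete
intersection of index $1$. Let $\sigma\colon X\to V$ be a surjective
generically finite morphism from a normal projective variety, and
let $X\to Z\to S$ be the Stein factorization of $\pi\circ\sigma$.
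Assume that $-K_X$ is big on the general fibre of $X\to Z$. Then
$\sigma$ is pulled back from the base: $X$ maps birationally onto
the main component of $V\times_SZ$.}

These results fall short of the conjecture on absolute rigidity, and
they give no example of a non-unirational Fano variety. A rationally
connected rational cover need not have a model on which the map is
regular and the anticanonical class is big.\vspace{0.3cm}

{\bf 0.4. Examples.} The first example describes the scope of the
corollaries. The other two show the limits of the theorems.

{\bf Example 0.1.} For a complete intersection of index 1 we have
$M-c=\sum(d_j-2)$. So Corollary 0.1 applies to {\it every}
non-singular complete intersection of index 1 and dimension at least
5, apart from the types
$$
(2,\dots,2),\quad (2,\dots,2,3),\quad (2,\dots,2,3,3),\quad
(2,\dots,2,4).
$$
A hypersurface of dimension at least 6 is admissible if its singular
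locus has codimension at least 6 in it. The hypersurfaces in the
family ${\cal F}_{\rm reg}$ have this property (see \cite[Section
3]{P20}). Hence Corollary 0.2 applies to the fibre spaces of
\cite[Subsection 0.4]{P23}.

{\bf Example 0.2.} Adjoin to ${\mathbb C}(V)$ a $d$-th root of the
ratio of two general linear forms. This cover has $\deg
R_\sigma=(2d-2)\deg V$. Thus Theorem 0.3 is sharp for $d=2$, and
neither theorem can be improved by more than a factor of 2. We do
not know whether $(2d-2)\deg V$ is always a lower bound.

{\bf Example 0.3.} The Segre variety $V={\mathbb P}^1\times{\mathbb
P}^{M-1}\subset{\mathbb P}^{2M-1}$ is simply connected and has
degree $M$. Its double cover branched over two fibres of the
projection to ${\mathbb P}^1$ has $\deg R_\sigma=2$. So for
$M\geqslant 3$ Theorem 0.2 fails when $2M=N+1$.\vspace{0.3cm}

{\bf 0.5. Plan of the proof and earlier work.} We split the
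permutation representation of the monodromy group into irreducible
summands and treat each summand separately. In \S 1 we bound from
above the normal classes of the components of the branch divisor.
The bound is quadratic in the branch divisor and inversely
proportional to the dimension of the representation. It comes from
the Hodge index theorem, applied on the Galois closure to a divisor
whose coefficients are Hermitian operators. In \S 2 we bound the
same normal classes from below, using the small codimension. The two
bounds together give Theorem 0.2. In \S 3 we exclude the case of
equality and deduce Theorem 0.3 and the corollaries.

On ${\mathbb P}^M$ the bound $\deg R_\sigma\geqslant 2d-2$ follows by
restriction to a line, and for non-singular finite covers Lazarsfeld
\cite{Laz} proved a stronger positivity property of $\sigma_*{\cal
O}_X$. Restriction to a general line is impossible on the varieties
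that interest us, since they are not covered by lines. Peternell and
Sommese \cite{PS} studied the positivity of the same bundle over
other bases, and Fulton and Hansen \cite{FH} extended the simple
connectivity to singular varieties. I am not aware of an earlier
lower bound for $\deg R_\sigma/\deg V$ that is linear in $d$ and
independent of $V$.

For Fano targets, Hwang and Mok \cite{HM} bounded the degrees of
finite morphisms from a fixed non-singular variety. Koll\'ar
\cite{Kol} found divisibility conditions on the degrees of
unirational parameterizations of very general hypersurfaces.
Beheshti, Starr and Riedl \cite{BS,BR} excluded certain classes of
rational surfaces on hypersurfaces of small index.

The use of the Hodge index theorem to bound the degree of a cover
goes back to Nori \cite{Nori}, see also \cite[Section 1.1]{BC}. The
work closest to \S 1 is that of Kulikov \cite{Kul}, who applied the
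theorem to generic covers of the plane and to their fibred products.
The inequality of \S 1 is also similar in form to the
Bogomolov--Gieseker inequality for filtered local systems
\cite{Moch}. The estimate in Lemma 1.2 is the elementary half of
Scott's inequality \cite{Scott}. The positivity argument of
Subsection 2.1 follows an idea of Fulton and Lazarsfeld \cite{FL}.

\section{An inequality of Hodge index type}

In this section the base of the cover is an arbitrary non-singular
projective variety $Y$ of dimension $m\geqslant 2$. We state the
inequality, reduce it to a curve with non-singular branches on a
surface, and prove it in that case.\vspace{0.3cm}

{\bf 1.1. Normal classes.} Let $B\subset Y$ be a prime divisor.
Differentiation of a local equation of $B$ defines a homomorphism
$T_Y|_B\to{\cal O}_Y(B)|_B$, surjective at the non-singular points
of $B$. Choose a resolution of singularities $\nu\colon\widehat B\to
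B$ on which the image of
$$
\nu^*T_Y\to\nu^*{\cal O}_Y(B)
$$
is a line bundle, and denote this line bundle by $N_B$. The {\it
normal class}
$$
{\bf n}(B)=\nu_*c_1(N_B)
$$
is a cycle class of codimension 2 on $Y$. By the projection formula,
it does not depend on $\nu$. If $B$ is non-singular, then ${\bf
n}(B)=B^2$.

Let $f\colon Z\to Y$ be a finite Galois cover with group $G$, where
$Z$ is a normal variety. Let $W$ be an irreducible complex
representation of $G$ of dimension $r$. For a prime divisor
$D\subset Z$ let $I_D\subset G$ be its inertia group. It is cyclic,
generated by a local monodromy around $B=f(D)$. The number
$$
s(B)=\mathop{\rm codim}(W^{I_D}\subset W)
$$
depends only on $B$. Set
$$
\Theta=\Theta(W)=\sum_B s(B)\,B .
$$

{\bf Proposition 1.1.} {\it For any nef divisor classes
$A_1,\dots,A_{m-2}$ on $Y$ we have}
\begin{equation}\label{index}
\sum_B s(B)\,({\bf n}(B)\cdot A_1\cdots A_{m-2})\leqslant
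\frac1r\,(\Theta^2\cdot A_1\cdots A_{m-2}).
\end{equation}

Equality can occur. For a general projection onto ${\mathbb P}^2$ of
a general surface of degree $d$ in ${\mathbb P}^3$, and the standard
representation of the symmetric group, both sides equal $d^2(d-1)$.

The proof occupies the rest of the section. Dividing $Z$ by the
kernel of the representation does not change the numbers $s(B)$, so
we assume that $W$ is faithful. By purity, $f$ is then \'etale
outside $\mathop{\rm Supp}\Theta$.\vspace{0.3cm}

{\bf 1.2. Two reductions.} We first simplify the branch divisor.

{\bf Lemma 1.1.} {\it It suffices to prove Proposition 1.1 when $Y$
is a surface and all local branches of the curve $\mathop{\rm
Supp}\Theta$ are non-singular.}

{\bf Proof.} Let $m\geqslant 3$. Both sides of (\ref{index}) are
multilinear in the $A_i$, so by continuity we may take the $A_i$
very ample. Let $Y'\in|A_{m-2}|$ be general. By Bertini's theorem
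the cover remains irreducible over $Y'$, and the components $B$ of
$\Theta$ cut out distinct prime divisors $B'=B\cap Y'$ with the same
local monodromies. Thus the divisor $\Theta$ of the restricted cover
is $\Theta|_{Y'}$. Moreover, $\widehat B'=\nu^{-1}(Y')$ is a
resolution of $B'$.

The map $\nu^*T_{Y'}\to N_B$ fails to be surjective at a point
$x\in\widehat B'$ only if $T_{\nu(x)}Y'$ is the kernel of
$T_{\nu(x)}Y\to (N_B)_x$. For a fixed $x\in\widehat B$, passing
through $\nu(x)$ with this tangent space imposes $m$ independent
conditions on $Y'$. As $\dim\widehat B=m-1$, this does not happen
for a general $Y'$. Hence $N_{B'}=N_B|_{\widehat B'}$, and the
inequality (\ref{index}) for $Y$ coincides with the one for $Y'$. By
induction we may assume that $m=2$.

Let $C=\mathop{\rm Supp}\Theta$, and let $e$ be a positive integer
divisible by the multiplicities of all local branches of $C$. For a
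sufficiently ample $A$ there is a non-singular irreducible curve
$L\in|eA|$, not contained in $C$, that passes through all singular
points of $C$ and is tangent to no branch of $C$. Let $\rho\colon
Y'\to Y$ be the cyclic cover of degree $e$ branched over $L$. It is
totally ramified over $L$, whereas $f$ is unramified over the
generic point of $L$. So the two Galois extensions of ${\mathbb
C}(Y)$ are linearly disjoint, and $f$ induces an irreducible
$G$-cover of $Y'$. Its divisor $\Theta$ is $\rho^*\Theta$.

Near a point of $L\cap C$ take coordinates $(t,z)$ with $L=\{t=0\}$.
A branch of $C$ of multiplicity $a$ can be parameterized as $t=u^a$,
$z=\varphi(u)$. In the coordinates $(\tau,z)$ on $Y'$, where
$t=\tau^e$, its preimage consists of the non-singular branches
$$
z=\varphi(\zeta\tau^{e/a}),\qquad \zeta^a=1 .
$$
The vector field $\partial/\partial z$ is transversal to the tangent
lines of all these branches, both on $Y$ and on $Y'$. Elsewhere
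$\rho$ is \'etale along $\rho^{-1}(C)$. Therefore, for each
component $B'$ of $\rho^{-1}(B)$, the differential of $\rho$
identifies $N_{B'}$ with the pull back of $N_B$. Passing from $Y$ to
$Y'$ thus multiplies both sides of (\ref{index}) by $e$.
Q.E.D.\vspace{0.3cm}

{\bf 1.3. Local monodromy groups.} From now on $Y$ and
$C=\mathop{\rm Supp}\Theta$ are as in Lemma 1.1. Let
$$
Y=Y_0\longleftarrow Y_1\longleftarrow\dots\longleftarrow Y_l
$$
be a sequence of blow ups, where the centre $p_j\in Y_{j-1}$ is a
singular point of the strict transform $C_{j-1}$, and $C_l$ is
non-singular. Write $\Theta_j$ for the strict transform of $\Theta$
on $Y_j$, and set
$$
\mu_j=\mathop{\rm mult}\nolimits_{p_j}\Theta_{j-1}.
$$

At each point of $C_j$ there are local coordinates $(x,y)$ with the
following property:

$(*)$ the branches of $C_j$ are graphs $y=\varphi_\alpha(x)$, and
the exceptional locus of $Y_j\to Y$ is locally contained in
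$\{x=0\}$.

\noindent For $j=0$ general coordinates will do. The property is
preserved by a blow up, since the strict transforms of the graphs
lie in the chart $(x,y/x)$. In particular, the union of $C_l$ and
the exceptional locus has normal crossings.

If all branches of a curve $B$ are non-singular, then $\deg
N_B=2g(\widehat B)-2-(K_Y\cdot B)$. This number drops by $a$ when a
point of multiplicity $a$ is blown up. For a non-singular curve it
is the self-intersection. Denoting by $B_l$ the strict transform of
$B$ on $Y_l$, we get
\begin{equation}\label{normal}
\sum_B s(B)\deg{\bf n}(B)=\sum_B s(B)\,(B_l^2)+\sum_{j=1}^l\mu_j .
\end{equation}

Let $f_j\colon Z_j\to Y_j$ be the normalization of $Y_j$ in
${\mathbb C}(Z)$, and let ${\cal D}$ be the set of irreducible
components of $f_l^{-1}(C_l)$. For a point $q\in Z_{j-1}$ over $p_j$
let $L_q\subset G$ be the subgroup generated by the groups $I_D$,
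where $D\in{\cal D}$ runs through the curves whose images in
$Z_{j-1}$ contain $q$. We have $L_{gq}=gL_qg^{-1}$. Hence the number
$$
k_j=\mathop{\rm codim}(W^{L_q}\subset W)
$$
does not depend on the choice of $q$ over $p_j$.

{\bf Lemma 1.2.} {\it The inequality $k_j\leqslant\mu_j$ holds.}

{\bf Proof.} Take coordinates $(*)$ centred at $p_j$, and a small
bidisc $U=\{|x|<\delta,\ |y|<\varepsilon\}$. We choose it so that
$|\varphi_\alpha|<\varepsilon/2$, the graphs are disjoint for
$x\neq0$, and each connected component of $f_{j-1}^{-1}(U)$ contains
exactly one point over $p_j$. Let $U_q$ be the component that
contains $q$, and $G_q$ the stabilizer of $q$.

Remove from $U$ the graphs and the axis $\{x=0\}$, and call the
result $U^\circ$. Since $Z_{j-1}$ is normal, the part of $U_q$ over
$U^\circ$ is a connected unramified Galois cover. It defines a
surjection $\pi_1(U^\circ)\to G_q$. The function $x$ makes $U^\circ$
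a locally trivial fibration over a punctured disc. Its fibre is a
disc with one puncture for each branch. So the image $L'$ of the
fundamental group of the fibre is a {\it normal} subgroup of $G_q$,
generated by local monodromies $g_\alpha$, one for each branch.

Each $g_\alpha$ generates the inertia group of a curve through $q$
that lies over the branch $\alpha$. The inertia groups of the other
such curves are conjugate to it in $G_q$, so they lie in $L'$ as
well. Therefore $L_q=L'$, and
$$
k_j=\mathop{\rm codim}\bigcap_\alpha W^{g_\alpha}\leqslant
\sum_\alpha\mathop{\rm codim}W^{g_\alpha}=\mu_j .
$$
The last equality holds because each branch has multiplicity 1.
Q.E.D.\vspace{0.3cm}

{\bf 1.4. A divisor with operator coefficients.} The cover $f_l$ is
\'etale outside a normal crossing divisor. Locally, therefore, each
of its components is a quotient of a cover $(u,v)\mapsto(u^a,v^a)$,
and the preimage of a coordinate axis in it is irreducible. Since
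$C_l$ is non-singular, the curves $D\in{\cal D}$ are pairwise
disjoint. For $D$ lying over $B_l$ let $D^\sharp$ be the part of
$f_l^*B_l$ supported on $D$. It is a Cartier divisor.

Let $E_j$ be the total transform on $Y_l$ of the exceptional curve
of the $j$-th blow up. Then $(E_j^2)=-1$ and $(\Theta_l\cdot
E_j)=\mu_j$. Write
$$
f_l^*E_j=\sum_{q\mapsto p_j}F_q,
$$
where $F_q$ is the part that lies over the point $q\in Z_{j-1}$. For
a fixed $j$ the divisors $F_q$ have disjoint supports, and each is
the pull back of a Cartier divisor on $Z_j$. If $q'$ lies over
$p_{j'}$ with $j'>j$, then $F_{q'}$ is contracted by $Z_l\to Z_j$.
So any two distinct divisors $F_q$, $F_{q'}$ are orthogonal.

Fix a $G$-invariant Hermitian product on $W$. Let ${\cal H}$ be the
real vector space of Hermitian operators on $W$. For a subgroup
$K\subset G$ let $\Pi(K)\in{\cal H}$ be the orthogonal projection
onto $(W^K)^\perp$. Let $N^1(Z_l)$ be the real space of numerical
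classes of Cartier divisors. On ${\cal H}\otimes N^1(Z_l)$ consider
the symmetric bilinear form
$$
\langle P\otimes\xi,\;P'\otimes\xi'\rangle=\mathop{\rm
tr}(PP')\,(\xi\cdot\xi')
$$
and the element
$$
\Xi=\sum_{D\in{\cal D}}\Pi(I_D)\otimes D^\sharp+
\sum_{j=1}^l\ \sum_{q\mapsto p_j}\Pi(L_q)\otimes F_q .
$$
The group $G$ acts on both factors of the tensor product, and $\Xi$
is invariant. We estimate $\langle\Xi,\Xi\rangle$ from both sides.

{\bf Lemma 1.3.} {\it We have} $\langle\Xi,\Xi\rangle\geqslant
|G|\sum_B s(B)\deg{\bf n}(B)$.

{\bf Proof.} The $D^\sharp$ are disjoint, so the square of the first
sum in $\Xi$ is $|G|\sum s(B)(B_l^2)$. The $F_q$ are orthogonal, so
the square of the second sum is
$$
\sum_j k_j\,(f_l^*E_j)^2=-|G|\sum_j k_j .
$$
If $(D^\sharp\cdot F_q)\neq 0$, then the image of $D$ passes through
$q$, so that $I_D\subset L_q$. In that case
$\Pi(I_D)\Pi(L_q)=\Pi(I_D)$, and the trace of this operator is
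$s(B)$, where $B$ is the image of $D$ on $Y$. Hence the product of
the two sums is
$$
\sum_j(f_l^*\Theta_l\cdot f_l^*E_j)=|G|\sum_j\mu_j .
$$
Altogether,
$$
\frac{1}{|G|}\langle\Xi,\Xi\rangle=\sum_B
s(B)\,(B_l^2)+\sum_j(2\mu_j-k_j).
$$
Now apply Lemma 1.2 and the formula (\ref{normal}). Q.E.D.

{\bf Lemma 1.4.} {\it We have} $\langle\Xi,\Xi\rangle\leqslant
|G|\,(\Theta^2)/r$.

{\bf Proof.} Let $P_1,\dots,P_{r^2-1}$ be an orthonormal basis of
the space of traceless operators in ${\cal H}$. Write
$$
\Xi=\frac1r\,{\rm Id}\otimes\xi_0+\sum_{a\geqslant 1}P_a\otimes\xi_a .
$$
Then $\langle\Xi,\Xi\rangle=\frac1r(\xi_0^2)+\sum_{a\geqslant
1}(\xi_a^2)$. Taking traces of the coefficients of $\Xi$, we find
$$
\xi_0=f_l^*\Bigl(\Theta_l+\sum_jk_jE_j\Bigr).
$$
The total transform of $\Theta$ is $\Theta_l+\sum\mu_jE_j$, so
$$
(\xi_0^2)=|G|\Bigl((\Theta^2)-\sum_j(\mu_j-k_j)^2\Bigr)\leqslant
|G|\,(\Theta^2).
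$$
Let $A$ be the pull back to $Z_l$ of an ample class on $Y_l$. It is
ample and $G$-invariant. Hence the traceless operator
$\sum_{a\geqslant 1}(\xi_a\cdot A)P_a$ commutes with $G$, and by
Schur's lemma it is zero. Thus $(\xi_a\cdot A)=0$ for all
$a\geqslant 1$. The Hodge index theorem, applied on a resolution of
$Z_l$, gives $(\xi_a^2)\leqslant 0$. Q.E.D.

Lemmas 1.3 and 1.4 complete the proof of Proposition 1.1.

\section{Varieties of small codimension}

In this section we prove Theorem 0.2. The variety $V\subset{\mathbb
P}^N$ is non-singular of dimension $M$, and $2M\geqslant N+2$.
Recall that $V$ is simply connected and $\mathop{\rm Pic}V={\mathbb
Z}H$.\vspace{0.3cm}

{\bf 2.1. Positivity of normal classes.} Let $\psi\colon
V\to{\mathbb P}={\mathbb P}^{M+c}$ be a morphism with everywhere
injective differential, such that $\psi^*{\cal O}(1)={\cal O}_V(H)$
and $c\leqslant M-2$. The given embedding is one such morphism. The
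twisted normal bundle
$$
Q=(\psi^*T_{\mathbb P}/T_V)(-H)
$$
has rank $c$. By the Euler sequence, it is a quotient of the trivial
bundle with fibre ${\mathbb C}^{M+c+1}$. The kernel at a point $x$
is the affine cone over the embedded tangent space ${\mathbb
T}_x\subset{\mathbb P}$. Consider the class of dimension 2
$$
\Gamma=c_c(Q)\cdot H^{M-c-2}.
$$

{\bf Lemma 2.1.} {\it Every prime divisor $B\subset V$ satisfies the
inequality}
$$
({\bf n}(B)\cdot\Gamma)\geqslant(B\cdot H\cdot\Gamma).
$$

{\bf Proof.} On $\widehat B$ let ${\cal T}$ be the kernel of the
surjection $\nu^*T_V\to N_B$. It is a subbundle of
$\nu^*\psi^*T_{\mathbb P}$. The vector bundle
$$
Q_B=(\nu^*\psi^*T_{\mathbb P}/{\cal T})(-H)
$$
has rank $c+1$ and is again a quotient of the trivial bundle with
fibre ${\mathbb C}^{M+c+1}$. It fits into the exact sequence
\begin{equation}\label{sequence}
0\to N_B(-H)\to Q_B\to\nu^*Q\to 0 .
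\end{equation}
It follows that
\begin{equation}\label{top}
(({\bf n}(B)-B\cdot H)\cdot\Gamma)=(c_{c+1}(Q_B)\cdot H^{M-c-2}).
\end{equation}
The top Chern class of a globally generated bundle is represented by
the zero scheme of a general section. So the right hand side is
non-negative. Q.E.D.

{\bf Lemma 2.2.} {\it The morphism $\psi$ can be chosen so that
$(H^2\cdot\Gamma)>0$.}

{\bf Proof.} Choose $\psi$ with $c$ minimal. If a point
$p\in{\mathbb P}$ lay on none of the spaces ${\mathbb T}_x$, then
composing $\psi$ with the projection from $p$ would give a morphism
of the same kind with smaller $c$. So the spaces ${\mathbb T}_x$
cover ${\mathbb P}$. This means that the section of $Q$ given by a
general vector of ${\mathbb C}^{M+c+1}$ has a non-empty zero scheme.
That scheme has codimension $c$ and represents $c_c(Q)$, and its
degree is $(H^2\cdot\Gamma)$. Q.E.D.\vspace{0.3cm}

{\bf 2.2. The bound for an irreducible representation.} Let $Z\to V$
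be a Galois cover with group $G$, as in Subsection 1.1. For an
irreducible representation $W$ of $G$ define the integer $\theta(W)$
by
$$
\Theta(W)\sim\theta(W)H .
$$

{\bf Proposition 2.1.} {\it If $W$ is irreducible and non-trivial,
then $\theta(W)\geqslant\dim W$.}

{\bf Proof.} Set $\theta=\theta(W)$ and $r=\dim W$. For any $\psi$
as in Subsection 2.1 consider the variety
$$
Y=\{(x,p)\in V\times{\mathbb P}\ |\ p\in{\mathbb T}_x\}.
$$
The projection $\rho\colon Y\to V$ is a ${\mathbb P}^M$-bundle. So
the cover of $Y$ induced by $Z$ is irreducible, its divisor $\Theta$
is $\rho^*\Theta(W)$, and ${\bf n}(\rho^{-1}(B))=\rho^*{\bf n}(B)$.

Let $h$ be the pull back to $Y$ of the hyperplane class of the
second factor. The variety $Y$ is the zero scheme of a regular
section of $Q\boxtimes{\cal O}_{\mathbb P}(1)$, whence
$\rho_*(h^{M+c})=c_c(Q)$. Apply Proposition 1.1 to $Y$, which has
dimension $2M$, with $M+c$ copies of the nef class $h$ and $M-c-2$
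copies of $\rho^*H$. Together with the projection formula and Lemma
2.1, this gives
\begin{equation}\label{chain}
\theta\,(H^2\cdot\Gamma)=\sum_Bs(B)(B\cdot H\cdot\Gamma)\leqslant
\sum_Bs(B)({\bf n}(B)\cdot\Gamma)\leqslant
\frac{\theta^2}{r}\,(H^2\cdot\Gamma).
\end{equation}
We have $\theta>0$. Otherwise the quotient of $Z$ by the kernel of
the representation would be a non-trivial \'etale cover of $V$.
Choosing $\psi$ as in Lemma 2.2, we obtain $\theta\geqslant r$.
Q.E.D.\vspace{0.3cm}

{\bf 2.3. Proof of Theorem 0.2.} Let $Z$ be the normalization of $V$
in the Galois closure of ${\mathbb C}(X)$ over ${\mathbb C}(V)$, and
$G$ the Galois group. It acts transitively on the $d$ sheets of
$\sigma$. So the permutation representation decomposes as
$$
{\mathbb C}^d={\mathbb C}\oplus W_1\oplus\dots\oplus W_t,
$$
where the $W_i$ are irreducible and non-trivial. The dimension of
the space of invariants of a permutation is the number of its
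cycles. Therefore
\begin{equation}\label{sum}
R_\sigma=\Theta(W_1)+\dots+\Theta(W_t).
\end{equation}
By Proposition 2.1, $\deg R_\sigma\geqslant\deg V\sum\dim
W_i=(d-1)\deg V$. Q.E.D.

\section{Exclusion of equality}

In this section we show that the inequality of Proposition 2.1 is
strict on admissible complete intersections, and then prove the
remaining results. In Subsections 3.1 and 3.2 the variety
$V\subset{\mathbb P}={\mathbb P}^{M+c}$ is a {\it non-singular}
admissible complete intersection, so that $M\geqslant 5$ and
$M\geqslant c+3$. We take for $\psi$ the given embedding. Then
$$
Q=\bigoplus_{j=1}^c{\cal O}_V((d_j-1)H),\qquad
\Gamma=\prod_{j=1}^c(d_j-1)\cdot H^{M-2}.
$$
\vspace{0.1cm}

{\bf 3.1. Divisors with the smallest normal class.} We describe the
case of equality in Lemma 2.1.

{\bf Proposition 3.1.} {\it If $B\subset V$ is a prime divisor with
$({\bf n}(B)\cdot H^{M-2})=\deg B$, then $B$ is a hyperplane section
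of $V$.}

{\bf Proof.} Set $\beta=c_1(N_B)-H$ on $\widehat B$. Consider the
zero scheme of a general section of $Q_B$. It is empty or of pure
dimension $M-c-2$. Since $Q_B$ is globally generated, none of its
components lies in the exceptional locus of $\nu$, so each component
has positive $H$-degree. By (\ref{top}) the total degree is zero.
Hence the scheme is empty and $c_{c+1}(Q_B)=0$. By (\ref{sequence}),
the class $\beta\cdot H^c$ is then numerically trivial. As
$M-3\geqslant c$, we get
$$
(\beta\cdot H^{M-2})=(\beta^2\cdot H^{M-3})=0 .
$$

Let $\Lambda\subset{\mathbb P}$ be a general linear subspace of
codimension $M-3$. Then $T=\nu^{-1}(\Lambda)$ is a non-singular
irreducible surface, on which $H$ is nef and big. By the Hodge index
theorem, $\beta|_T$ is numerically trivial. So the classes
$(d_j-1)H-\beta$ are nef and big on $T$, and the Kawamata--Viehweg
vanishing theorem gives
$$
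\mathop{\rm Ext}\nolimits^1_T(\nu^*Q|_T,\,N_B(-H)|_T)=
\bigoplus_jH^1(T,\,N_B(-d_jH)|_T)=0 .
$$
Thus the sequence (\ref{sequence}) splits over $T$, and $N_B(-H)|_T$
is a quotient of $Q_B|_T$. This line bundle is globally generated
and numerically trivial, hence trivial. The composite surjection
$$
{\mathbb C}^{M+c+1}\otimes{\cal O}_T\to Q_B|_T\to{\cal O}_T
$$
is given by a constant non-zero linear form $\lambda$.

At a general point $x\in B\cap\Lambda$ the kernel of the first arrow
is the cone over the embedded tangent space of $B$. So $\lambda$
vanishes on that tangent space, and in particular on $B\cap\Lambda$.
Since $\Lambda$ is transversal to $B$ at $x$, the tangent space and
$\Lambda$ span ${\mathbb P}$. Hence $\lambda|_\Lambda\neq0$. The
irreducible threefold $V\cap\Lambda$ is a complete intersection of
degrees at least 2 in $\Lambda$, so it lies in no hyperplane of
$\Lambda$. We conclude that $B\cap\Lambda$ is a component of a
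hyperplane section of $V\cap\Lambda$, and $\deg B\leqslant\deg V$.
Therefore $B\in|H|$. As $V$ is linearly normal, $B$ is a hyperplane
section. Q.E.D.\vspace{0.3cm}

{\bf 3.2. Covers branched over hyperplane sections.} We use the
Lefschetz theorem in the following form, see \cite[Part II, Sections
1.2 and 5.1]{GM}. Let $U$ be a non-singular quasi-projective variety
and $U'$ a general hyperplane section of it. Then
$\pi_1(U')\to\pi_1(U)$ is bijective if $\dim U\geqslant 3$, and
surjective if $\dim U=2$.

{\bf Proposition 3.2.} {\it Let $W$ be irreducible and non-trivial.
If all components of $\Theta(W)$ are hyperplane sections, then
$\theta(W)\geqslant\dim W+1$.}

{\bf Proof.} Let $B_1,\dots,B_k$ be the components, and ${\cal
A}\subset{\mathbb P}$ the union of the corresponding hyperplanes. We
may assume that $W$ is faithful, so that $G$ is a quotient of
$\pi_1(V\setminus{\cal A})$. We need three facts about {\it
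arbitrary} linear sections of $V$.

(a) A hyperplane section has finitely many singular points. Indeed,
along its singular locus the equation of the hyperplane defines a
surjection $Q\to{\cal O}$. This is impossible on a complete curve,
as $Q$ is a sum of ample line bundles.

(b) A section by a linear subspace of codimension 2 is reduced and
irreducible of codimension 2. Indeed, hyperplane sections are prime
divisors, and distinct hyperplanes give distinct divisors, so the
codimension is 2. As $M\geqslant5$, we have $H^4(V,{\mathbb
Z})={\mathbb Z}H^2$, so every subvariety of codimension 2 has degree
divisible by $\deg V$. The section is therefore irreducible and
generically reduced. Being a complete intersection, it is reduced.

(c) A section by a linear subspace of codimension 3 has codimension
3. Indeed, the homogeneous ideal of a variety as in (b) is generated
by two linear forms and the equations of $V$. So it contains no
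third independent linear form.

Let $\Lambda\subset{\mathbb P}$ be a general linear subspace of
dimension $c+2$, and set $\Sigma=V\cap\Lambda$. By (a)--(c) and
Bertini's theorem, $\Sigma$ is a non-singular surface, transversal in
$\Lambda$ to all intersections of the hyperplanes of ${\cal
A}\cap\Lambda$. The tuples of forms of degrees $d_1,\dots,d_c$ on
$\Lambda$ that define such a surface make up a Zariski open set,
which is connected. By Thom's first isotopy lemma \cite[Part I,
Section 1.5]{GM}, the complements of ${\cal A}$ in these surfaces
form a locally trivial family over that set. For a general tuple the
Lefschetz theorem, applied $c$ times with Veronese embeddings, shows
that the inclusion into $\Lambda\setminus{\cal A}$ induces an
isomorphism of fundamental groups. The same is then true for
$\Sigma$:
$$
\pi_1(\Sigma\setminus{\cal A})\cong\pi_1(\Lambda\setminus{\cal A}).
$$
This isomorphism takes a small loop around $B_i\cap\Sigma$ to a
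small loop around the $i$-th hyperplane.

The group on the left surjects onto $\pi_1(V\setminus{\cal A})$. The
group on the right is a quotient of the fundamental group of a
general line with its $k$ points on ${\cal A}$ removed. So $G$ is
generated by local monodromies $g_1,\dots,g_k$ around
$B_1,\dots,B_k$ with $g_1\cdots g_k=1$. In particular, it is
generated by $g_1,\dots,g_{k-1}$. Since $W^G=0$, we obtain
$$
\dim W\leqslant\sum_{i=1}^{k-1}\mathop{\rm codim}W^{g_i}=
\theta(W)-s(B_k)\leqslant\theta(W)-1 .
$$
Q.E.D.\vspace{0.3cm}

{\bf 3.3. Proof of Theorem 0.3.} Restricting a cover to a general
linear section of dimension $M_0$ preserves its irreducibility and
the numbers $d$, $\deg V$ and $\deg R_\sigma$. So we may assume that
$V$ is non-singular.

Let $W$ be a non-trivial irreducible representation of the monodromy
group, and suppose that $\theta(W)=\dim W$. Then both inequalities
in (\ref{chain}) are equalities. By Lemma 2.1 and Proposition 3.1,
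every component of $\Theta(W)$ is a hyperplane section. This
contradicts Proposition 3.2. In view of Proposition 2.1, we have
$\theta(W)\geqslant\dim W+1$ for every such $W$. Now (\ref{sum})
gives
$$
\deg R_\sigma\geqslant(d-1+t)\deg V,
$$
and $t\geqslant 1$ because $d\geqslant 2$. Q.E.D.\vspace{0.3cm}

{\bf 3.4. Proof of the corollaries.} In the situation of Corollary
0.1 (i), the formula (\ref{hurwitz}) and Theorem 0.3 give
$$
(K_X\cdot\sigma^*H^{M-1})=\deg R_\sigma-d\deg V\geqslant 0 .
$$
The class $\sigma^*H^{M-1}$ has positive intersection with ample
divisors and non-negative intersection with effective ones. So
$-K_X$ is not big, which proves (i).

For (ii), let $X\to X'\to V$ be the Stein factorization. A normal
projective image of a variety of Fano type is again of Fano type
\cite[Corollary 5.2]{FG}. Hence $-K_{X'}$ is big, and by (i) the
finite morphism $X'\to V$ is birational. As $V$ is normal, it is an
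isomorphism.

Finally, in the situation of Corollary 0.2, let $z\in Z$ be a
general point and $s\in S$ its image. The fibre $X_z$ is a normal
projective variety with big anticanonical class. It maps generically
finitely onto $\pi^{-1}(s)$, and by Corollary 0.1 (i) this map is
birational. So the induced morphism from $X$ to the main component
of $V\times_SZ$ is birational on the general fibre over $Z$, and
therefore birational. Q.E.D.

\begin{thebibliography}{99}
{\small

\bibitem{BL} Barth W. and Larsen M. E., On the homotopy groups of
complex projective algebraic manifolds. Math. Scand. {\bf 30}
(1972), 88--94.

\bibitem{BR} Beheshti R. and Riedl E., Restrictions on rational
surfaces lying in very general hypersurfaces. Forum Math. Sigma {\bf
10} (2022).

\bibitem{BS} Beheshti R. and Starr J., Rational surfaces in
index-one Fano hypersurfaces. J. Algebraic Geom. {\bf 17} (2008),
255--274.

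\bibitem{BC} Bost J.-B. and Charles F., Quasi-projective and
formal-analytic arithmetic surfaces. arXiv:2206.14242.

\bibitem{FG} Fujino O. and Gongyo Y., On canonical bundle formulas
and subadjunctions. Michigan Math. J. {\bf 61} (2012), 255--264.

\bibitem{FH} Fulton W. and Hansen J., A connectedness theorem for
projective varieties, with applications to intersections and
singularities of mappings. Ann. of Math. {\bf 110} (1979), 159--166.

\bibitem{FL} Fulton W. and Lazarsfeld R., Positivity and excess
intersection. In: Enumerative geometry and classical algebraic
geometry. Progr. Math. {\bf 24}, Birkh\"auser, 1982, 97--105.

\bibitem{GM} Goresky M. and MacPherson R., Stratified Morse theory.
Springer, 1988.

\bibitem{HM} Hwang J.-M. and Mok N., Finite morphisms onto Fano
manifolds of Picard number 1 which have rational curves with trivial
normal bundles. J. Algebraic Geom. {\bf 12} (2003), 627--651.

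\bibitem{Kol} Koll\'ar J., Nonrational hypersurfaces. J. Amer. Math.
Soc. {\bf 8} (1995), 241--249.

\bibitem{Kul} Kulikov Vik. S., On Chisini's conjecture. Izv. Math.
{\bf 63} (1999), 1139--1170; arXiv:math/9803144.

\bibitem{Lar} Larsen M. E., On the topology of complex projective
manifolds. Invent. Math. {\bf 19} (1973), 251--260.

\bibitem{Laz} Lazarsfeld R., A Barth-type theorem for branched
coverings of projective space. Math. Ann. {\bf 249} (1980),
153--162.

\bibitem{Moch} Mochizuki T., Kobayashi--Hitchin correspondence for
tame harmonic bundles II. Geom. Topol. {\bf 13} (2009), 359--455.

\bibitem{Nori} Nori M. V., Zariski's conjecture and related
problems. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983),
305--344.

\bibitem{PS} Peternell T. and Sommese A. J., Ample vector bundles
and branched coverings. Comm. Algebra {\bf 28} (2000), 5573--5599;
arXiv:math/9907081.

\bibitem{P20} Pukhlikov A. V., Rationally connected rational double
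covers of primitive Fano varieties. \'Epijournal G\'eom.
Alg\'ebrique {\bf 4} (2020), Article 18; arXiv:1910.08975.

\bibitem{P23} Pukhlikov A. V., Rationally connected Galois covers of
Fano-Mori fibre spaces. arXiv preprint, November 2023.

\bibitem{Scott} Scott L. L., Matrices and cohomology. Ann. of Math.
{\bf 105} (1977), 473--492.

}
\end{thebibliography}

\end{document}
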